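\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}

\title[Distribution dependent SDEs with Sobolev kernels]{A short proof of the mean field limit for distribution dependent SDEs with Sobolev kernels}
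\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galeati, Harang and Mayorcas proved well-posedness and mean field convergence for distribution dependent SDEs with additive continuous noise and a convolution kernel in $W^{1,q}$, $q>d$. We give a short, self-contained proof of their theorem. Measuring distances in the Prokhorov metric reduces the problem to Morrey's inequality at a single scale; existence then follows by Picard iteration and the rest by Gr\"onwall's lemma. The argument needs no moment assumptions and covers the endpoint integrability of the initial density.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This note concerns the distribution dependent SDE (DDSDE)
\begin{equation}\label{eq:ddsde}
  X_t = Y_t+\int_0^t \big(b_s\ast \cL(X_s)\big)(X_s)\dd s,\qquad t\in[0,T],
\end{equation}
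where $b:[0,T]\times\RR^d\to\RR^d$ is an interaction kernel, $\cL(X_s)$ is the law of $X_s$, and the input $Y$ is a continuous process. The case of interest is $Y=\xi+W$, with a random initial condition $\xi$ and an independent noise $W$. The noise is arbitrary and may vanish. Equation \eqref{eq:ddsde} is meant to describe, for large $N$, the particle system
\begin{equation}\label{eq:particles}
  X^{i,N}_t = Y^i_t+\frac1N\sum_{j=1}^N\int_0^t b_s\big(X^{i,N}_s-X^{j,N}_s\big)\dd s,\qquad i=1,\dots,N.
\end{equation}
More precisely, write $L^N(X^{(N)})=\frac1N\sum_i\delta_{X^{i,N}}$ and $L^N(Y^{(N)})=\frac1N\sum_i\delta_{Y^i}$ for the empirical measures on path space. One asks whether $L^N(Y^{(N)})\rightharpoonup\cL(Y)$ implies $L^N(X^{(N)})\rightharpoonup\cL(X)$.

For Lipschitz kernels the answer is positive. This is due to Braun and Hepp \cite{BH} and Dobrushin \cite{Dob} in the absence of noise; see Sznitman \cite{Szn} for Brownian noise. Tanaka \cite{Tan} observed that \eqref{eq:particles} is itself an instance of \eqref{eq:ddsde}, posed on a probability space with $N$ points. Coghi, Deuschel, Friz and Maurelli \cite{CDFM} developed this observation into a theory for general additive noise. Rougher kernels can be handled by using the smoothing effect of Brownian motion \cite{Hol}, or by relative entropy and modulated energy methods \cite{JW,Ser}, under hypotheses of a different kind from those below.

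For arbitrary continuous noise, Galeati, Harang and Mayorcas \cite[Theorem 1.1]{GHM} treated kernels $b\in L^1_TW^{1,q}_x$ with $q>d$ and $\div b\in L^1_TL^\infty_x$. They proved that \eqref{eq:ddsde} is well-posed when $\xi$ has a density in $L^p_x$ with $1/p+1/q<1$. They also proved mean field convergence, provided that $\cL(Y)$ and, asymptotically, $L^N(Y^{(N)})$ have bounded moments of every order. Our purpose is to give a simpler proof. It yields the following statement, which contains theirs. The notation, including the Prokhorov metric $\pi$, is explained in Section \ref{sec:notation}.

\begin{thm}\label{thm:main}
Let $q\in(d,\infty)$ and $p\in(1,\infty]$ satisfy
\[
  \frac1p+\frac1q\leq 1 .
\]
Let $b\in L^1_TW^{1,q}_x$ with $(\div b)^-\in L^1_TL^\infty_x$. Let $Y=\xi+W$, where $W$ is a continuous process and $\xi$ is independent of $W$, with density $\rho\in L^p_x$.
\begin{enumerate}[label=\textup{(\roman*)}]
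\item Equation \eqref{eq:ddsde} has a solution $X$ which is adapted to the filtration generated by $Y$ and satisfies
\[
  \sup_{t\in[0,T]}\|\cL(X_t)\|_{L^p_x}<\infty .
\]
Pathwise uniqueness and uniqueness in law hold in the class of all solutions.
\item There is a constant $C$ such that, for all $N$ and all paths $Y^1,\dots,Y^N\in C_T$, every solution of \eqref{eq:particles} satisfies
\begin{equation}\label{eq:main}
  \pi\big(L^N(X^{(N)}),\cL(X)\big)\leq C\,\pi\big(L^N(Y^{(N)}),\cL(Y)\big).
\end{equation}
In particular, if $\{Y^i\}_{i\in\NN}$ are $C_T$-valued random variables with $L^N(Y^{(N)})\rightharpoonup\cL(Y)$ $\PP$-a.s., then any solutions of \eqref{eq:particles} satisfy $L^N(X^{(N)})\rightharpoonup\cL(X)$ $\PP$-a.s.
\end{enumerate}
\end{thm}

The only earlier proof that we know of is the one in \cite{GHM}. It constructs a weak solution by mollification, tightness and Skorokhod representation, and then upgrades it to a strong one. Solutions are coupled by a disintegration of Yamada--Watanabe type and compared in a Wasserstein distance. The displacement between two coupled solutions is random, so the increments of $b$ have to be controlled at all scales simultaneously. This is done with the one-sided Lipschitz inequality of Caravenna and Crippa \cite{CC}, which rests on the Hardy--Littlewood maximal theorem.

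None of these steps is needed if one works in the Prokhorov metric. Roughly, $\pi(\mu,\nu)<r$ says that $\nu$ arises from $\mu$ by moving a mass $r$ arbitrarily and the rest by at most $r$. The first part is harmless because $b$ is bounded in space. The second involves only the oscillation of $b$ at the \emph{single} scale $r$, which is $O(r)$ in $L^q_x$ by Morrey's inequality. This gives
\begin{equation}\label{eq:intro-key}
  \|b_t\ast\mu-b_t\ast\nu\|_{L^\infty_x}\lesssim \|b_t\|_{W^{1,q}_x}\big(1+\|\mu\|_{L^{q'}_x}\big)\,\pi(\mu,\nu),
\end{equation}
with no condition on $\nu$. Since the left-hand side is a uniform norm, two trajectories with the same input differ by at most a deterministic amount, and this in turn bounds the Prokhorov distance between their laws. The estimates therefore close as in the Lipschitz theory, both for the Picard iteration and for stability.

Several of the ideas involved are borrowed. The scheme of freezing the law is that of \cite{BH,Dob,Szn}. The propagation of the $L^p_x$ bound and the use of Tanaka's argument follow \cite{GHM}, and the pairing of $W^{1,q}$ kernels with $L^{q'}$ densities appears in the work of Bertozzi, Laurent and Rosado \cite{BLR}. Estimating a difference of integrals by the mean oscillation of the integrand is classical in the theory of weak convergence \cite{BT,BR}. For relatives of \eqref{eq:intro-key} in the $\infty$-Wasserstein distance see \cite{Ste,San}. That distance was applied to singular mean field limits in \cite{HJ,CCH}. Closest in spirit are the weak-strong estimates of Carrillo, Choi, Hauray and Salem \cite{CCHS} and of Choi and Salem \cite{CS}, who control discontinuous kernels through enlargements of the set where they jump. Our contribution is the observation that, for Sobolev kernels, the Prokhorov metric lets the single estimate \eqref{eq:intro-key} carry the whole theorem.

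The note is organized as follows. Section \ref{sec:frozen} proves \eqref{eq:intro-key} and applies it to the equation with frozen law. Section \ref{sec:wellposed} deduces existence, stability and uniqueness, and Section \ref{sec:MFL} the mean field limit. Appendix \ref{app:morrey} recalls the proof of Morrey's inequality.

\subsection{Notation, conventions and standard facts}\label{sec:notation}

We write $C_T=C([0,T];\RR^d)$, with the supremum norm, and $L^1_TE=L^1(0,T;E)$. Lebesgue and Sobolev spaces on $\RR^d$ are denoted by $L^p_x$ and $W^{1,q}_x$, with $\|f\|_{W^{1,q}_x}=\|f\|_{L^q_x}+\|Df\|_{L^q_x}$. A prime denotes the conjugate exponent, and $a^-=\max\{-a,0\}$. The Borel probability measures on $E$ form the set $\cP(E)$, and $\rightharpoonup$ is weak convergence. For $\mu\in\cP(C_T)$, the marginal at time $t$ is $\mu_t$.

For $\mu\in\cP(\RR^d)$, let $\|\mu\|_{L^p_x}$ be the norm of its density, or $+\infty$ if there is none. By duality, for $p\in(1,\infty]$,
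\begin{equation}\label{eq:duality}
  \|\mu\|_{L^p_x}\leq M\quad\Longleftrightarrow\quad
  \Big|\int\varphi\dd\mu\Big|\leq M\|\varphi\|_{L^{p'}_x}\quad\forall\,\varphi\in C_c(\RR^d).
\end{equation}
In particular such a bound is preserved under weak limits.

For $q\in(d,\infty)$, every $f\in W^{1,q}_x$ has a bounded continuous representative, which we always use. \emph{Morrey's inequality} states that, for some $c=c(d,q)$,
\begin{equation}\label{eq:morrey}
  \|f\|_{L^\infty_x}\leq c\|f\|_{W^{1,q}_x},\qquad
  |f(y)-f(x)|\leq c\,r\bigg(\frac1{|B_r|}\int_{B_r(x)}|Df|^q\bigg)^{1/q}\quad\text{if }|y-x|<r.
\end{equation}
Here $B_r(x)$ is the open ball of centre $x$ and radius $r$, and $|B_r|$ is its volume. After setting $b_t=0$ on a null set of times, $b$ is thus jointly measurable and each $b_t$ is bounded and continuous. The integrals in \eqref{eq:ddsde} and \eqref{eq:particles} then make sense for all continuous paths and all laws.

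Let $E$ be a separable Banach space. For $A\subset E$ put $A^r=\{x:\dist(x,A)<r\}$. The \emph{Prokhorov metric} is
\[
  \pi(\mu,\nu)=\inf\big\{r>0:\ \nu(A)\leq\mu(A^r)+r\ \text{ for all Borel }A\subset E\big\}.
\]
It is a metric on $\cP(E)$, bounded by $1$, and $\pi(\mu^n,\mu)\to0$ if and only if $\mu^n\rightharpoonup\mu$; see \cite[Section 6]{Bil}. If $U,V$ are $E$-valued random variables and $F$ is a map into another such space, then
\begin{align}
  \|U-V\|\leq a\ \text{ a.s.}\quad&\Longrightarrow\quad \pi(\cL(U),\cL(V))\leq a,\label{eq:P1}\\
  F\text{ is $\Lambda$-Lipschitz},\ \Lambda\geq1\quad&\Longrightarrow\quad
  \pi\big(\cL(F(U)),\cL(F(V))\big)\leq\Lambda\,\pi(\cL(U),\cL(V)).\label{eq:P2}
\end{align}
Indeed, \eqref{eq:P1} holds because $\PP(V\in A)\leq\PP(U\in A^r)$ for $r>a$, and \eqref{eq:P2} because $(F^{-1}(A))^r\subset F^{-1}(A^{\Lambda r})$. In \eqref{eq:P2} the two variables may live on different probability spaces.

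\section{Estimates for the equation with frozen law}\label{sec:frozen}

We begin with the key estimate.

\begin{lem}\label{lem:key}
Let $q\in(d,\infty)$, $f\in W^{1,q}(\RR^d;\RR^d)$ and $\mu,\nu\in\cP(\RR^d)$ with $\mu\in L^{q'}_x$. Then
\[
  \sup_{x\in\RR^d}|f\ast\nu(x)-f\ast\mu(x)|\leq c\,\|f\|_{W^{1,q}_x}\big(2+\|\mu\|_{L^{q'}_x}\big)\,\pi(\mu,\nu).
\]
\end{lem}

\begin{proof}
Fix $r>\pi(\mu,\nu)$ and a real-valued $\varphi\in W^{1,q}_x$. Set $m=\|\varphi\|_{L^\infty_x}$ and $\varphi^r(z)=\sup_{B_r(z)}\varphi$. For every $\lambda\in\RR$ we have $\{\varphi>\lambda\}^r=\{\varphi^r>\lambda\}$, hence
\[
  \nu(\varphi>\lambda)\leq\mu(\varphi^r>\lambda)+r .
\]
Both $\varphi$ and $\varphi^r$ take values in $[-m,m]$, so integrating in $\lambda$ over this interval gives $\int\varphi\dd\nu\leq\int\varphi^r\dd\mu+2mr$. By \eqref{eq:morrey} and Fubini's theorem,
\[
  \|\varphi^r-\varphi\|_{L^q_x}^q\leq\frac{(cr)^q}{|B_r|}\int_{\RR^d}\int_{B_r(z)}|D\varphi(y)|^q\dd y\dd z=(cr)^q\|D\varphi\|_{L^q_x}^q .
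\]
H\"older's inequality now yields
\[
  \int\varphi\dd\nu-\int\varphi\dd\mu\leq\|\varphi^r-\varphi\|_{L^q_x}\|\mu\|_{L^{q'}_x}+2mr
  \leq c\,\|\varphi\|_{W^{1,q}_x}\big(2+\|\mu\|_{L^{q'}_x}\big)\,r .
\]
Take $\varphi=e\cdot f(x-\cdot)$ for arbitrary $x\in\RR^d$ and unit vectors $e$, and let $r\downarrow\pi(\mu,\nu)$.
\end{proof}

From now on the hypotheses of Theorem \ref{thm:main} are in force. We set
\begin{gather*}
  g_t=\|b_t\|_{W^{1,q}_x},\qquad G=\int_0^Tg_t\dd t,\qquad K=\|(\div b)^-\|_{L^1_TL^\infty_x},\\
  M=\max\big\{1,e^K\|\rho\|_{L^p_x}\big\},\qquad \Lambda=e^{MG},\qquad \kappa=3cM\Lambda,
\end{gather*}
and consider the class of laws
\[
  \cK=\Big\{\mu\in\cP(C_T):\ \sup_{t\in[0,T]}\|\mu_t\|_{L^p_x}\leq M\Big\}.
\]
For $\nu\in\cP(C_T)$ and $y\in C_T$, the \emph{frozen equation} with law $\nu$ and input $y$ is
\begin{equation}\label{eq:frozen}
  x_t=y_t+\int_0^t(b_s\ast\nu_s)(x_s)\dd s,\qquad t\in[0,T].
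\end{equation}
For general $\nu$ it may have many solutions.

\begin{lem}\label{lem:frozen}
Let $\mu\in\cK$. For every $y\in C_T$, the frozen equation with law $\mu$ has a unique solution $\Phi^\mu(y)\in C_T$, and $\Phi^\mu_t(y)$ depends only on $y|_{[0,t]}$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the map $\Phi^\mu:C_T\to C_T$ is $\Lambda$-Lipschitz;
\item for any $\nu\in\cP(C_T)$, any solution $x$ of \eqref{eq:frozen} satisfies
\[
  |x_t-\Phi^\mu_t(y)|\leq\kappa\int_0^tg_s\,\pi(\mu_s,\nu_s)\dd s\qquad\forall\,t\in[0,T];
\]
\item $\cL(\Phi^\mu(Y))\in\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $1<q'\leq p$ and $\|\mu_t\|_{L^1_x}=1\leq M$, interpolation gives $\|\mu_t\|_{L^{q'}_x}\leq M$. Put $u_t=b_t\ast\mu_t$. Its derivative $Du_t=Db_t\ast\mu_t$ is the convolution of an $L^q_x$ function with an $L^{q'}_x$ function, and is therefore continuous. Thus $u_t\in C^1$, with
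\[
  |u_t|\leq cg_t,\qquad |Du_t|\leq Mg_t,\qquad \div u_t\geq-\|(\div b_t)^-\|_{L^\infty_x}.
\]
The first assertions follow from the Cauchy--Lipschitz theorem, and (a) from Gr\"onwall's lemma.

For (b), write $\bar x=\Phi^\mu(y)$. Lemma \ref{lem:key} gives $|b_s\ast\nu_s-u_s|\leq3cMg_s\,\pi(\mu_s,\nu_s)$ everywhere, so
\[
  |x_t-\bar x_t|\leq3cM\int_0^tg_s\,\pi(\mu_s,\nu_s)\dd s+M\int_0^tg_s\,|x_s-\bar x_s|\dd s ,
\]
and Gr\"onwall's lemma applies again.

For (c), fix $w\in C_T$. The maps $z\mapsto\Phi^\mu_t(z+w)-w_t$, $z\in\RR^d$, form the flow of the vector field $u_t(\,\cdot+w_t)$. By Liouville's formula they are $C^1$ diffeomorphisms of $\RR^d$ with Jacobian
\[
  \exp\bigg(\int_0^t(\div u_s)\big(\Phi^\mu_s(z+w)\big)\dd s\bigg)\geq e^{-K}.
\]
Hence, for $\varphi\in C_c(\RR^d)$, H\"older's inequality and a change of variables give
\[
  \int_{\RR^d}\big|\varphi\big(\Phi^\mu_t(z+w)\big)\big|\,\rho(z)\dd z\leq e^{K/p'}\|\varphi\|_{L^{p'}_x}\|\rho\|_{L^p_x}\leq M\|\varphi\|_{L^{p'}_x}.
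\]
Integrating in $w$ against $\cL(W)$ and using independence, we get $\EE\big[|\varphi(\Phi^\mu_t(Y))|\big]\leq M\|\varphi\|_{L^{p'}_x}$. By \eqref{eq:duality}, this proves (c).
\end{proof}

\section{Existence, stability and uniqueness}\label{sec:wellposed}

We use the widest natural notion of solution, with no condition on densities, moments or adaptedness.

\begin{defn}\label{def:solution}
Let $\tilde Y$ be a $C_T$-valued random variable on some probability space. A \emph{solution of the DDSDE with input $\tilde Y$} is a $C_T$-valued random variable $\tilde X$ on the same space which almost surely solves \eqref{eq:frozen} with $y=\tilde Y$ and $\nu=\cL(\tilde X)$.
\end{defn}

\subsection{Existence}

\begin{prop}\label{prop:existence}
There is $\mu\in\cK$ such that $X=\Phi^\mu(Y)$ has law $\mu$. Thus $X$ is a solution with input $Y$, it is adapted to the filtration generated by $Y$, and $\sup_t\|\cL(X_t)\|_{L^p_x}\leq M$.
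\end{prop}

\begin{proof}
Define
\[
  X^0=Y,\qquad \mu^n=\cL(X^n),\qquad X^{n+1}=\Phi^{\mu^n}(Y).
\]
This is legitimate: $\mu^0\in\cK$ because $\mu^0_t=\rho\ast\cL(W_t)$, and then $\mu^n\in\cK$ for all $n$ by Lemma \ref{lem:frozen}(c). Let
\[
  \delta_n(t)=\sup_{\omega}\,\sup_{s\leq t}|X^{n+1}_s(\omega)-X^n_s(\omega)|,
\]
so that $\delta_0\leq cG$. For $n\geq1$, the path $X^n$ solves the frozen equation with law $\mu^{n-1}$ and input $Y$. By Lemma \ref{lem:frozen}(b) and \eqref{eq:P1},
\[
  \delta_n(t)\leq\kappa\int_0^tg_s\,\pi(\mu^n_s,\mu^{n-1}_s)\dd s\leq\kappa\int_0^tg_s\,\delta_{n-1}(s)\dd s .
\]
By induction $\delta_n(T)\leq cG(\kappa G)^n/n!$, so $X^n$ converges uniformly in $(t,\omega)$ to a continuous process $X$. Its law $\mu$ lies in $\cK$ by \eqref{eq:duality}. Using Lemma \ref{lem:frozen}(b) and \eqref{eq:P1} once more,
\[
  \|X^{n+1}-\Phi^\mu(Y)\|_{C_T}\leq\kappa\int_0^Tg_s\,\pi(\mu_s,\mu^n_s)\dd s\leq\kappa G\sum_{k\geq n}\delta_k(T)\longrightarrow0 .
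\]
Therefore $X=\Phi^\mu(Y)$. In particular $X_t$ is a continuous function of $Y|_{[0,t]}$, which gives adaptedness.
\end{proof}

\subsection{Stability and uniqueness}

Fix $\mu$ and $X$ as in Proposition \ref{prop:existence}, and set $C=\Lambda e^{\kappa G}$.

\begin{prop}\label{prop:stability}
Let $\tilde X$ be any solution of the DDSDE with any input $\tilde Y$, on any probability space. Put $\eps=\pi(\cL(Y),\cL(\tilde Y))$. Then
\[
  \pi\big(\cL(X),\cL(\tilde X)\big)\leq C\eps
  \qquad\text{and}\qquad
  \|\tilde X-\Phi^\mu(\tilde Y)\|_{C_T}\leq C\eps\quad\text{a.s.}
\]
\end{prop}

\begin{proof}
Set $\nu=\cL(\tilde X)$, $Z=\Phi^\mu(\tilde Y)$ and
\[
  D_t=\kappa\int_0^tg_s\,\pi(\mu_s,\nu_s)\dd s .
\]
By Lemma \ref{lem:frozen}(b), almost surely $|\tilde X_t-Z_t|\leq D_t$ for all $t$. Also, $X_t$ and $Z_t$ are the images of $Y$ and $\tilde Y$ under the same $\Lambda$-Lipschitz map. Hence \eqref{eq:P2} and \eqref{eq:P1} give
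\begin{equation}\label{eq:triangle}
  \pi(\mu_t,\nu_t)\leq\pi(\mu_t,\cL(Z_t))+\pi(\cL(Z_t),\nu_t)\leq\Lambda\eps+D_t .
\end{equation}
It follows that
\[
  \Lambda\eps+D_t\leq\Lambda\eps+\kappa\int_0^tg_s\,(\Lambda\eps+D_s)\dd s,
\]
and so $\Lambda\eps+D_T\leq C\eps$ by Gr\"onwall's lemma. This proves the second claim. For the first, repeat \eqref{eq:triangle} on $C_T$ to obtain $\pi(\mu,\nu)\leq\Lambda\eps+D_T\leq C\eps$.
\end{proof}

Taking $\eps=0$ gives the next statement, which together with Proposition \ref{prop:existence} proves Theorem \ref{thm:main}(i).

\begin{cor}\label{cor:uniqueness}
Every solution $\tilde X$ whose input satisfies $\cL(\tilde Y)=\cL(Y)$ equals $\Phi^\mu(\tilde Y)$ almost surely and has law $\mu$. In particular, pathwise uniqueness and uniqueness in law hold.
\end{cor}

\section{Mean field convergence}\label{sec:MFL}

It remains to apply Proposition \ref{prop:stability} on Tanaka's finite probability space.

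\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $Y^1,\dots,Y^N\in C_T$ and let $\{X^{i,N}\}_{i=1}^N$ solve \eqref{eq:particles}. Equip $\{1,\dots,N\}$ with the uniform probability, and define random paths on it by $\tilde X(i)=X^{i,N}$ and $\tilde Y(i)=Y^i$. Their laws are $L^N(X^{(N)})$ and $L^N(Y^{(N)})$, and \eqref{eq:particles} says exactly that $\tilde X$ solves the DDSDE with input $\tilde Y$. Thus \eqref{eq:main} follows from Proposition \ref{prop:stability}. For random inputs, apply \eqref{eq:main} at $\PP$-a.e.\ $\omega$ and recall that $\pi$ metrizes weak convergence.
\end{proof}

\begin{rem}
The second estimate of Proposition \ref{prop:stability} controls every particle individually:
\[
  \max_{i\leq N}\|X^{i,N}-\Phi^\mu(Y^i)\|_{C_T}\leq C\,\pi\big(L^N(Y^{(N)}),\cL(Y)\big).
\]
If the $Y^i$ are independent copies of $Y$, then the $\Phi^\mu(Y^i)$ are independent copies of $X$, and the right-hand side tends to zero almost surely by Varadarajan's theorem \cite{Var}.
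\end{rem}

\begin{rem}
Since $\|X^{i,N}-Y^i\|_{C_T}\leq cG$, moment bounds pass from the inputs to the particles. Under the moment assumptions of \cite[Theorem 1.1]{GHM}, the convergence in Theorem \ref{thm:main}(ii) therefore also holds in every Wasserstein distance of finite order. The paper \cite{GHM} contains in addition a Lipschitz stability estimate in a Wasserstein distance. That estimate is not part of their Theorem 1.1, and we neither use nor reprove it; here its role is played by Proposition \ref{prop:stability}.
\end{rem}

\appendix
\section{Morrey's inequality}\label{app:morrey}

For completeness we recall the standard proof of \eqref{eq:morrey}; see also \cite[Section 5.6.2]{Eva}. Let $f$ be smooth with compact support. Write $B=B_r(x)$, let $f_B$ be the mean of $f$ on $B$, and put $A=(|B|^{-1}\int_B|Df|^q)^{1/q}$. For $y\in B$ and $\theta\in(0,1]$, the dilation $z\mapsto y+\theta(z-y)$ maps $B$ into itself and has Jacobian $\theta^d$. By H\"older's inequality,
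\[
  |f(y)-f_B|\leq2r\int_0^1\frac1{|B|}\int_B\big|Df\big(y+\theta(z-y)\big)\big|\dd z\dd\theta
  \leq2rA\int_0^1\theta^{-d/q}\dd\theta=\frac{2q}{q-d}\,rA .
\]
Using this at $y$ and at $x$ gives the second inequality in \eqref{eq:morrey}. Taking $r=1$ and using $|f_B|\leq|B|^{-1/q}\|f\|_{L^q_x}$ gives the first. By the first inequality, smooth approximations converging in $W^{1,q}_x$ also converge uniformly. Both inequalities therefore extend to the continuous representative of any $f\in W^{1,q}_x$.

\end{document}
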